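\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,indentfirst,geometry}
\def\id{\mathrm{id}}
\def\pre{\mathrm{pre}}
\def\post{\mathrm{post}}
\def\RB{\mathrm{RB}}
\def\Var{\mathrm{Var}}
\def\As{\mathrm{As}}
\def\Com{\mathrm{Com}}
\def\Lie{\mathrm{Lie}}
\def\Ab{\operatorname{Ab}}
\def\gr{\operatorname{gr}}

\begin{document}

\begin{center}
{\Large Universal enveloping Rota---Baxter algebras of\\
pre- and postalgebras of an arbitrary variety}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Universal enveloping Rota---Baxter algebras of pre- and post-$\Var$-algebras are constructed for every multilinear variety $\Var$. The PBW problem for them is solved for all varieties in characteristic zero and for nonsymmetric varieties over any field. Let $M(A)$ be the universal multiplicative envelope of $A\in\Var$. Then $(\RB_\lambda\Var,\post\Var)$ is a PBW-pair if and only if $M(H)\to M(A)$ is injective for all $H\subseteq A$ in $\Var$, and $(\RB\Var,\pre\Var)$ is a PBW-pair if and only if $M(A)$ is a free right $M(H)$-module for all $H\subseteq A$. For general varieties, both criteria fail in every positive characteristic.
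\end{abstract}

\section*{Introduction}

A Rota---Baxter operator (RB-operator) of weight $\lambda$ on an algebra over a field $\Bbbk$ is a linear map $R$ such that
$$
R(x)R(y)=R(R(x)y+xR(y)+\lambda xy).
$$
The notion goes back to G. Baxter \cite{Baxter}; see \cite{Guo} for its history. M. Aguiar \cite{Aguiar} and K. Ebrahimi-Fard \cite{Fard} found that the summands under $R$ on the right turn an associative RB-algebra into a preassociative (dendriform) algebra when $\lambda=0$, and into a postassociative (tridendriform) algebra when $\lambda\neq0$.

The same happens in any variety $\Var$ \cite{BBGN,GK13,GK14}. Hence a pre- or post-$\Var$-algebra $C$ has a universal enveloping RB-algebra $U(C)$. In the associative case it was introduced by K. Ebrahimi-Fard and L. Guo \cite{FardGuo}. V. Gubarev and P. Kolesnikov \cite{GK13} proved that $C$ embeds into $U(C)$. Of the next two problems, the first was posed in \cite{GubAs}. The second, for $\Var=\As$, is attributed there to L. Guo.

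{\bf Problem 1}. Construct $U(C)$ for a given variety $\Var$.

{\bf Problem 2}. Decide whether $(\RB\Var,\pre\Var)$ and $(\RB_\lambda\Var,\post\Var)$, $\lambda\neq0$, are PBW-pairs in the sense of \cite{PBW}.

V. Gubarev solved both problems for associative \cite{GubAs}, commutative \cite{GubCom}, and Lie algebras \cite{GubLie}. All three varieties give PBW-pairs in nonzero weight, and only $\Lie$ does in zero weight. Each solution starts from a base of the free RB-algebra, and such bases are known for few varieties; the Poisson case was treated only recently \cite{GubPois}. V. Dotsenko and P. Tamaroff \cite{DT} showed that functorial PBW theorems amount to freeness of a right module over an operad, a property that still has to be decided in each case.

We treat all varieties at once. Below, $\Var$ is a variety of algebras with multilinear operations of arities at least 2, defined by multilinear identities of degrees at least 2. It is called {\it nonsymmetric} if, like $\As$, it can be defined by identities in which the variables stand in the same order in all monomials. Our solution of Problem 2 holds under the assumption
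\begin{equation}\tag{$*$}
\mbox{$\mathrm{char}\,\Bbbk=0$ or $\Var$ is nonsymmetric.}
\end{equation}
Let $M(A)$ be the universal multiplicative envelope of $A\in\Var$. Consider two conditions on $\Var$, neither of which involves RB-operators:

(I) $M(H)\to M(A)$ is injective for every $A\in\Var$ and every subalgebra $H\subseteq A$;

(F) $M(A)$ is a free right $M(H)$-module for all such $A$ and $H$.

\noindent
Our main result (Theorems 3 and 4) says that, under $(*)$,
\begin{align*}
(\RB\Var,\pre\Var)\mbox{ is a PBW-pair}&\iff\mbox{(F)},\\
(\RB_\lambda\Var,\post\Var)\mbox{ is a PBW-pair}&\iff\mbox{(I)}.
\end{align*}
We show that (I) is equivalent to the PBW property of $M$ studied by A. Khoroshkin \cite{Khor}. Condition (F), restricted to homogeneous subalgebras of free algebras, is one half of U. Umirbaev's criterion for Schreier varieties \cite{Umirbaev,DU}.

In \S1, we collect definitions and prove auxiliary facts on $M(A)$. In \S2, $U(C)$ is constructed for any variety over any field. In \S3, we prove under $(*)$ and (I) that $U(C)$ is the free product of an explicit algebra and a free algebra. Problem 2 is solved for prealgebras in \S4 and for postalgebras in \S5, where we also settle the cases of pre-Lie, Zinbiel, Poisson, Leibniz, Jordan, and alternative algebras. In \S6, we show that $(*)$ cannot be dropped. The classification for general varieties in positive characteristic remains open.

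\section{Preliminaries}

\subsection{RB-operators, pre- and postalgebras}

Given an $n$-ary operation $\omega$, tuples $x=(x_i)$, $y=(y_i)$, and $S\subseteq\{1,\ldots,n\}$, let $\omega(x,y)_S$ be the value of $\omega$ with $y_i$ in the positions $i\in S$ and $x_i$ in the others. An RB-operator of weight $\lambda$ satisfies, for each $\omega$,
\begin{equation}\label{RB}
\omega(Rx_1,\ldots,Rx_n)=R\Big(\sum_{S\neq\emptyset}\lambda^{|S|-1}\omega(Rx,x)_S\Big).
\end{equation}
Rescaling $R$, we assume that $\lambda\in\{0,1\}$. We call $S\ne\emptyset$ {\it allowed} if $\lambda=1$ or $|S|=1$.

{\bf Example 1}. Suppose that a linear operator $R$ on an algebra $B$ kills all products, and all products of elements of $R(B)$ vanish. Then both sides of \eqref{RB} are zero, so $R$ is an RB-operator of every weight.

Let $C$ be a space with operations $\omega^S$, one for each $\omega$ and each allowed $S$. Denote by $C_*$ the space $C$ with the operations $\omega_*=\sum_S\omega^S$. Let $C'$ be a copy of $C$. Define an algebra $D(C)=C'\oplus C$ by
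\begin{equation}\label{double}
\omega(x_1',\ldots,x_n')=\omega_*(x)',\qquad \omega(x',x)_S=\omega^S(x)\quad\mbox{for allowed }S,
\end{equation}
all other products being zero. Then $C$ is a pre-$\Var$-algebra ($\lambda=0$) or a post-$\Var$-algebra ($\lambda=1$) exactly when $D(C)\in\Var$ \cite[\S3.2]{GK14}. In this case $C_*\in\Var$.

An RB-algebra $B$ becomes a pre- or postalgebra $B^{(R)}$ under $\omega^S(x)=\omega(Rx,x)_S$. The functor $U$ is left adjoint to $B\mapsto B^{(R)}$.

\subsection{Filtrations and PBW-pairs}

All filtrations $E_{\le n}$ are ascending, exhaustive, and indexed by $n\ge0$. Let $\pi\colon\bar E\to\gr E$ be a surjection of graded spaces. A {\it lift} of $y\in\bar E_n$ is an element $\tilde y\in E_{\le n}$ representing $\pi(y)$. Given lifts of a homogeneous base of $\bar E$, those of degree at most $n$ span $E_{\le n}$. Hence

(B) $\pi$ is bijective if and only if these lifts form a base of $E$.

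By $\Ab$ we denote the same space with all operations set to zero. Let $U(C)_{\le n}$ be the span of all expressions with at most $n$ letters from $C$ and any number of symbols $R$. There is a canonical epimorphism $U(\Ab C)\to\gr U(C)$. The pair of varieties is a {\it PBW-pair} \cite{PBW} if this map is bijective for all $C$.

\subsection{Multiplicative envelope}

We write $\Var\langle V\rangle$ for the free algebra on a space $V$, $\sqcup$ for the free product in $\Var$, $\sqcup_H$ for the pushout over $H$, and $A\langle V\rangle=A\sqcup\Var\langle V\rangle$.

The {\it universal multiplicative envelope} $M(A)$ is the part of $A\langle\Bbbk x\rangle$ of degree one in $x$, with substitution for $x$ as the product. It is a nonzero unital associative algebra. Left $M(A)$-modules $N$ are the same as $A$-bimodules, that is, split null extensions $A\ltimes N\in\Var$. Counting letters from $A$ gives a filtration of $M(A)$ and a canonical epimorphism
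$$
\pi_A\colon M(\Ab A)\to\gr M(A).
$$
A nonzero free module is faithful, so (F) implies (I).

For an $A$-bimodule $N$, let $T_A(N)$ be the quotient of $A\langle N\rangle$ by the relations that identify each product having one factor in $N$ and the others in $A$ with its value in $N$. It is graded by the degree in $N$. For a homomorphism $H\to A$ and an $H$-bimodule $N$, the definitions give
\begin{equation}\label{linear}
(A\sqcup_H T_H(N))/(\mbox{terms of degree $\ge2$ in $N$})=A\ltimes(M(A)\otimes_{M(H)}N).
\end{equation}

We assume $(*)$ in the rest of \S1.

\subsection{Linearization}

Let $E(W)$ be one of the algebras $A\langle W\rangle$, $T_A(W)\langle V\rangle$, $(\Ab(H\oplus W))\langle V\rangle$, and let $E(W)_m$ be its component of degree $m\ge1$ in $W$. Let $W_1,W_2,\ldots$ be copies of $W$. The {\it derivative} of $f\in E(W)$ is the part of $f(w_1+w_2)\in E(W_1\oplus W_2)$ that is linear in $W_1$.

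{\bf Lemma 1}. a) $E(W)_m$ is a retract of the component of $E(W_1\oplus\ldots\oplus W_m)$ that is linear in each $W_i$. Both maps only attach indices to the letters from $W$ or erase them, up to taking linear combinations.

b) The derivative is injective on $E(W)_m$.

{\sc Proof}. Let $\Lambda$ be the free associative algebra on $t_1,t_2,\ldots$ if $\Var$ is nonsymmetric, and the polynomial algebra otherwise. Then $E\otimes\Lambda\in\Var$ for all $E\in\Var$. The substitution $w\mapsto\sum_{i\le m}w_i\otimes t_i$, identical on the other generators, defines a homomorphism $E(W)\to E(\bigoplus W_i)\otimes\Lambda$. Taking the coefficient of $t_1\cdots t_m$ and erasing the indices sends $f\in E(W)_m$ to $f$ in the first case and to $m!f$ in the second. This proves a).

For b), substitute $w_i\mapsto w\otimes t_i$ in the derivative of $f$. The coefficient of $t_1t_2^{m-1}$ is $f$ or $mf$ respectively. \hfill$\square$

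\subsection{PBW property of the multiplicative envelope}

{\bf Lemma 2}. If $\pi_A$ is bijective, then $M(H)\to M(A)$ is injective for every subalgebra $H\subseteq A$. Moreover, the following are equivalent:

a) $\pi_A$ is bijective for all $A\in\Var$;

b) condition (I) holds;

c) $M(H)\to M(A)$ is injective for all subalgebras $H$ of positively graded algebras $A$.

{\sc Proof}. The map $M(\Ab H)\to M(\Ab A)$ is injective, because $\Ab H$ is a retract of $\Ab A$. If $\pi_A$ is bijective, then surjectivity of $\pi_H$ shows that $\gr M(H)\to\gr M(A)$ is injective. This proves the first claim and a)$\Rightarrow$b). Clearly b)$\Rightarrow$c).

Assume c). We first reduce a) to free algebras, in the manner of \cite{DT}. We have
$$
M(\Var\langle W\rangle)=\bigoplus_n\Var(n+1)\otimes_{S_n}W^{\otimes n},\qquad
M(\Ab W)=\bigoplus_n X(n)\otimes_{S_n}W^{\otimes n},
$$
where $\Var(n+1)$ is the multilinear part of the free algebra of rank $n+1$, and $X(n)$ is a quotient of it. The $\Bbbk S_n$-module $X(n)$ is projective: by Maschke's theorem in characteristic zero, and because it is free in the nonsymmetric case. Choose equivariant sections $X(n)\to\Var(n+1)$. They give a surjection
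$$
\theta_A\colon M(\Ab A)\to M(\Var\langle A\rangle)\to M(A),
$$
natural in $A$, which sends each homogeneous element to a lift of it. By (B), $\pi_A$ is bijective if and only if $\theta_A$ is. Also $\theta_A=\id$ when $A=\Ab A$.

Consider the standard presentation $F_1\rightrightarrows F_0\to A$, where $F_0=\Var\langle A\rangle$ and $F_1=\Var\langle F_0\rangle$. It is a split coequalizer of vector spaces, so $M(\Ab(-))$ takes it to a coequalizer of vector spaces. So does $M$. Indeed, let $p_0,p_1$ be the two arrows. The kernel of $M(F_0)\to M(A)$ is spanned by monomials having a letter $p_0(u)-p_1(u)$, and their other letters can be lifted by the common section of $p_0$ and $p_1$. Thus it suffices to show that $\theta$ is injective for free algebras. For these, $\theta$ is induced by its multilinear components.

Suppose that $F=\Var\langle z_1,\ldots,z_n\rangle$ and that $f\neq0$ is a multilinear element of $\ker\theta_F$. For $J\subseteq\{1,\ldots,n\}$, let $F_J$ be the part of $F$ multilinear in $z_i$, $i\in J$. Then $f=\sum_\tau f_\tau$, where $\tau=\{J_1,\ldots,J_k\}$ runs over the partitions of $\{1,\ldots,n\}$, and $f_\tau\in M(\Ab F)$ has one letter from each $F_{J_s}$. Choose $\tau$ with $f_\tau\neq0$ and $k$ maximal. Put
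$$
A=\prod_{s=1}^k\Var\langle z_i\mid i\in J_s\rangle/(\mbox{terms of degree}>|J_s|),\qquad H=\bigoplus_{s=1}^kF_{J_s}\subseteq A.
$$
The algebra $A$ is positively graded, and $H=\Ab H$. The homomorphism $F\to A$, $z_i\mapsto z_i$, kills $f_{\sigma}$ unless $\sigma$ refines $\tau$. So it sends $f$ to $f_\tau\in M(\Ab H)=M(H)$. By naturality of $\theta$, the image of $f_\tau$ in $M(A)$ is zero. This contradicts c). \hfill$\square$

We will use the standard fact that a nonnegatively graded projective module over a connected graded algebra is free with a homogeneous base.

{\bf Lemma 3}. Assume (I). Let $A$ be a filtered algebra with $A_{\le0}=0$, and filter $M(A)$ by the sum of the degrees of the letters. Then $M(\gr A)=\gr M(A)$. If $H\subseteq A$ has the induced filtration and $M(\gr A)$ is a free right $M(\gr H)$-module, then lifts of a homogeneous base of this module form a base of $M(A)$ over $M(H)$.

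{\sc Proof}. Identify the spaces $A$ and $\gr A$ by a base compatible with the filtration. Choose monomials in this base and $x$ that form a base of $M(\Ab A)$. By Lemma 2 and (B), they form a base of both $M(\gr A)$ and $M(A)$. Now (B) gives the first claim.

For the second, let $y_s$ be the homogeneous base. The filtered map $\bigoplus_s\tilde y_s\otimes M(H)\to M(A)$ is bijective on the associated graded spaces, hence bijective. \hfill$\square$

{\bf Lemma 4}. Let the elements of $A\in\Var$ and of an $A$-bimodule $N$ have degree 1, and let $V$ be a nonnegatively graded space.

a) Under (I), the canonical map $(\Ab A)\langle V\rangle\to\gr(A\langle V\rangle)$ is bijective.

b) Under (F), the canonical map $T_{\Ab A}(\Ab N)\langle V\rangle\to\gr(T_A(N)\langle V\rangle)$ is bijective.

{\sc Proof}. The algebras are graded by the multidegree in a homogeneous base of $V$. Changing the degrees in $V$ only shifts the filtration on each component, so we may give $V$ degree 1. The maps of Lemma 1a) preserve the filtrations and commute with the canonical maps. Hence it suffices to consider the component multilinear in copies $N_1,\ldots,N_k$ of $N$ and copies $N_{k+1},\ldots,N_m$ of $V$, where $k=0$ in case a). Put $H_j=A$ for $j\le k$, $H_j=0$ for $j>k$, and
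$$
A_0=A,\qquad A_j=A_{j-1}\ltimes(M(A_{j-1})\otimes_{M(H_j)}N_j).
$$
By \eqref{linear}, $A_m$ is obtained from the algebra in question by killing elements of degree at least 2 in some $N_j$. So it has the same multilinear component.

Construct $\bar A_j$ in the same way from $\Ab A$ and $\Ab N$. We show by induction that $\bar A_j=\gr A_j$; this is clear for $j=0$. The module $M(\bar A_{j-1})$ is free over $M(\Ab H_j)$, by (F) if $j\le k$ and because $M(0)=\Bbbk$ otherwise. Let $y_s$ be a homogeneous base of it. By Lemma 3, the bimodules added at step $j$ are $\bigoplus y_s\otimes N_j$ and $\bigoplus\tilde y_s\otimes N_j$. It remains to apply (B). \hfill$\square$

\section{Universal enveloping Rota---Baxter algebra in an arbitrary variety}

In this section, $\Var$ and $\Bbbk$ are arbitrary. Put $K=\Bbbk[\varepsilon]/(\varepsilon^2-\lambda\varepsilon)$. Identity \eqref{RB} says that the graph $\{R(b)+\varepsilon b\}$ is a subalgebra of $B\otimes K$. This well-known description suggests the following notion.

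{\sc Definition}. An {\it RB-datum} $(G,A)$ consists of algebras $G,A\in\Var$ and linear maps $r,d\colon G\to A$ such that $r+\varepsilon d\colon G\to A\otimes K$ is a homomorphism. A morphism of data is a pair of homomorphisms commuting with $r$ and $d$. A datum is {\it complete} if $d$ is bijective.

Note that $r$ is a homomorphism. Complete data are the same as RB-algebras: one takes $R=rd^{-1}$, and an RB-algebra $B$ gives $(B_*,B)$ with $r=R$, $d=\id$.

Given a pre- or postalgebra $C$, let $T(C)\in\Var$ be generated by the space $C'\oplus C$ subject to the relations \eqref{double} only. Thus
$$
T(C)=T_{C_*}(C)\ \mbox{ for }\lambda=0,\qquad T(C)=D(C)\ \mbox{ for }\lambda=1.
$$
The maps $r(c)=c'$, $d(c)=c$ make $P_0=(C_*,T(C))$ a datum. Morphisms $P_0\to(B_*,B)$ are the same as homomorphisms $C\to B^{(R)}$.

We use two operations on a datum $(G,A)$.

1) {\it Reduction}: factor $G$ by the ideal generated by $\ker d$, and $A$ by the ideal generated by $r(\ker d)$. The homomorphism $r+\varepsilon d$ descends to the quotients.

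2) {\it Extension} along a linear map $\delta\colon V\to A$: pass to $(G\langle V\rangle,A\langle V\rangle)$, with $r(v)=v$ and $d(v)=\delta(v)$ for $v\in V$.

To obtain $P_{i+1}$ from $P_i=(G_i,A_i)$, reduce it and then extend it along an isomorphism $\delta_i$ of a space $V_i$ onto a linear complement to the image of $d$. (Iterated free products were used in \cite[\S2]{GK17} to adjoin an operator subject to no identities.)

{\bf Theorem 1}. a) The direct limit of the data $P_i$ is complete, and the corresponding RB-algebra is $U=U(C)$.

b) The homomorphisms $R\colon U_*\to U$ and $T(C)\to U$ give $U\cong U_*\sqcup_{C_*}T(C)$.

c) The operator $R$ is injective, and $U=\bigoplus_{j\ge0}R^j(I)$, where $I$ is the ideal of the $\Var$-algebra $U$ generated by $C$.

{\bf Lemma 5}. Let $(G_1,A_1)$ be the reduction or any extension of $(G,A)$. Then $A_1=G_1\sqcup_GA$, and each morphism from $(G,A)$ to a complete datum factors uniquely through $(G_1,A_1)$.

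{\sc Proof}. The first claim holds by construction. Let $(\varphi,\psi)$ be a morphism to a complete datum. For $g\in\ker d$ we have $d\varphi(g)=0$, hence $\varphi(g)=0$ and $\psi r(g)=0$. This settles the reduction. For an extension, we must put $\varphi(v)=d^{-1}\psi\delta(v)$ and $\psi(v)=r\varphi(v)$. This is a morphism, since compatibility with $r+\varepsilon d$ can be checked on generators. \hfill$\square$

{\sc Proof of Theorem 1}. Let $(G,A)$ be the limit. Every element of $A_i$ is in the image of $d$ at the next step. An element of $G$ killed by $d$ is killed by $d$ at a finite step, and so vanishes at the next one. Thus $d$ is bijective. Lemma 5 gives a) and $A=G\sqcup_{C_*}T(C)$, which is b).

The quotient of $T(C)$ by the ideal generated by $C$ is $C_*$. By b), the composition of $R\colon U_*\to U$ with $U\to U/I$ is therefore bijective. So $R$ is injective and $U=I\oplus R(U)$, whence the sum in c) is direct.

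The space $U$ is spanned by monomials in letters from $C$ and expressions $R(u)$. Such a monomial either has a factor from $C$ and lies in $I$, or by \eqref{RB} equals $R$ applied to a combination of monomials with fewer symbols $R$. By induction, it lies in $\sum R^j(I)$. \hfill$\square$

\section{Decomposition into a free product}

We now show that under (I) no reduction ever takes place.

{\bf Theorem 2}. Assume $(*)$ and (I). Let $C$ be a pre- or post-$\Var$-algebra.

a) The map $d$ is injective in each $P_i$. Thus, for $V=\bigoplus V_i$,
$$
U(C)=T(C)\sqcup\Var\langle V\rangle,\qquad R(U(C))\cong C_*\sqcup\Var\langle V\rangle,
$$
and $v=R(\delta_i(v))$ for $v\in V_i$.

b) If $\lambda=1$ or (F) holds, then $U(\Ab C)\to\gr U(C)$ is bijective.

Let $\bar\Bbbk$ be the algebraic closure of $\Bbbk$. Call a pair of linear maps $r,d\colon G\to A$, or a datum, {\it regular} if $\alpha r+\beta d$ is injective on $G\otimes\bar\Bbbk$ for all nonzero $(\alpha,\beta)\in\bar\Bbbk^2$.

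{\bf Lemma 6}. Define $d^{(n)}\colon G^{\otimes n}\to A^{\otimes n}$ by $(r+\varepsilon d)^{\otimes n}=r^{\otimes n}+\varepsilon d^{(n)}$. If $r,d$ is regular, then so is $r^{\otimes n},d^{(n)}$ for all $n\ge1$.

{\sc Proof}. We may assume $\Bbbk=\bar\Bbbk$. Let $Y$ be the cokernel of $r-td\colon G[t]\to A[t]$. Since $d$ is injective, the image of $r-td$ contains no nonzero constants, so $A\subseteq Y$.

The $\Bbbk[t]$-module $Y$ is torsion-free. Indeed, if $(t-\mu)a(t)=(r-td)g(t)$, then $(r-\mu d)g(\mu)=0$. So $g(t)$ is divisible by $t-\mu$, and $a(t)$ is in the image of $r-td$. Hence $Y$ is a directed union of free modules, and $Y^{\otimes n}$ is torsion-free over $\Bbbk[t_1,\ldots,t_n]$.

As maps to $Y$, we have $r=td$. Therefore $\alpha r^{\otimes n}+\beta d^{(n)}$ is the injective map $d^{\otimes n}$ followed by multiplication by
$$
\alpha t_1\cdots t_n+\beta\sum_{S\neq\emptyset}\lambda^{|S|-1}\prod_{i\notin S}t_i,
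$$
which is a nonzero polynomial. \hfill$\square$

{\bf Lemma 7}. Assume $(*)$ and (I). If $(G,A)$ is regular, $\delta\colon V\to A$ is injective, and $\delta(V)\cap d(G)=0$, then the extension along $\delta$ is regular.

{\sc Proof}. Grade $G\langle V\rangle$ and $A\langle V\rangle$ by the degree in $V$. Then $r$ is homogeneous, and $d=d_0+d_1+\ldots$, where $d_j$ lowers the degree by $j$. The map $r+\varepsilon d_0$ is the homomorphism equal to $r+\varepsilon d$ on $G$ and identical on $V$.

Filter both algebras by the number of letters from $G$ and $A$ respectively. By Lemmas 4a) and 1a), there are embeddings
$$
\gr_nG\langle V\rangle\subseteq E_n\otimes G^{\otimes n},\qquad\gr_nA\langle V\rangle\subseteq E_n\otimes A^{\otimes n},
$$
where $E_n$ is the part of $(\Ab\Bbbk^n)\langle V\rangle$ multilinear in the base of $\Bbbk^n$. The maps $r$ and $d_0$ preserve the filtrations, and act on $\gr_n$ as the restrictions of $\id\otimes r^{\otimes n}$ and $\id\otimes d^{(n)}$. Extend scalars to $\bar\Bbbk$. By Lemma 6,
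\begin{equation}\label{inj}
\alpha r+\beta d_0\mbox{ is injective on }\gr_n\mbox{ for all }n\ge1\mbox{ and }(\alpha,\beta)\ne(0,0).
\end{equation}

Suppose that $(\alpha r+\beta d)f=0$, where $f=f_0+\ldots+f_m$ is the decomposition by the degree in $V$ and $f_m\neq0$. Then $(\alpha r+\beta d_0)f_m=0$. By \eqref{inj}, $f_m$ has filtration degree 0, that is, $f_m\in\Var\langle V\rangle$ and $m\ge1$. On $\Var\langle V\rangle$ we have $r=\id$ and $d_0=0$. Hence $\alpha=0$ and $df=0$. In degree $m-1$ we obtain
$$
d_1f_m+d_0f_{m-1}=0.
$$
Here $d_1f_m$ is the derivative of $f_m$, with $\delta$ applied to the distinguished letter. It has filtration degree at most 1, and by \eqref{inj} so does $f_{m-1}$.

In $\gr_1A\langle V\rangle=E_1\otimes A$, the first summand lies in $E_1\otimes\delta(V)$ and the second lies in $E_1\otimes d(G)$. So both vanish there. Since $\delta$ is injective, the derivative of $f_m$ is zero. This contradicts Lemma 1b). \hfill$\square$

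{\sc Proof of Theorem 2}. a) The space $C'\oplus C$ embeds into $T(C)$, because $T(C)$ maps onto $D(C)$. So $P_0$ is regular. By Lemma 7 all $P_i$ are regular, and we apply Theorem 1.

b) Carry out the construction for $\Ab C$, with complements graded by the number of letters from $C$. We get graded spaces $V_i$, maps $\bar\delta_i\colon V_i\to\bar A_i$, and data $(\bar G_i,\bar A_i)$. Their limit $(\bar G,\bar A)$ is complete, and $\bar A=U(\Ab C)$. With the same spaces $V_i$, put
$$
G_i=C_*\langle V_0\oplus\ldots\oplus V_{i-1}\rangle,\qquad A_i=T(C)\langle V_0\oplus\ldots\oplus V_{i-1}\rangle,
$$
and let $G$, $A$ be the unions. By a) and Lemma 4, $\gr G_i=\bar G_i$ and $\gr A_i=\bar A_i$, and likewise for the unions. Part b) of Lemma 4 is needed only when $\lambda=0$.

Lift $\bar\delta_i$ to filtered maps $\delta_i\colon V_i\to A_i$, and regard $(G_{i+1},A_{i+1})$ as the extension along $\delta_i$. The resulting map $d\colon G\to A$ is filtered, and $\gr d\colon\bar G\to\bar A$ is bijective. Hence $d$ has a filtered inverse. By Lemma 5, $A=U(C)$.

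It remains to compare the filtrations. The operator $R=rd^{-1}$ preserves $A_{\le n}$, and $C\subseteq A_{\le1}$, so $U(C)_{\le n}\subseteq A_{\le n}$. Conversely, $C'=R(C)$, and by induction on $i$ each homogeneous $v=R(\delta_i(v))\in V_i$ lies in $U(C)_{\le\deg v}$. So the filtrations coincide. Thus $\gr U(C)=\bar A=U(\Ab C)$ by an isomorphism of RB-algebras identical on $C$, which must be the canonical map. \hfill$\square$

{\bf Example 2}. For $\Var=\As$ we have $M(A)=A^\#\otimes(A^\#)^{\mathrm{op}}$, where $A^\#=\Bbbk1\oplus A$. So (I) holds over any field. For a postassociative algebra $C$, a base of $U(C)$ consists of the nonempty words in bases of $C'\oplus C$ and $V$ with no two adjacent letters from $C'\oplus C$. For a preassociative algebra, one replaces $C'\oplus C$ by $T(C)=C'\oplus C\oplus(C\otimes_{C_*^\#}C)\oplus\ldots$

{\bf Corollary 1}. Assume $(*)$ and (I). The free RB-algebra of any weight on a space $X$ has the form $\Var\langle X\oplus V\rangle$, and the image of $R$ in it is $\Var\langle V\rangle$.

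Let all $\Var(n)$ be finite-dimensional, and put $f(x)=\sum\dim\Var(n)\,x^n/n!$. Put $u=\sum u_{n,j}t^jx^n/n!$, where $u_{n,j}$ is the dimension of the space of multilinear elements with $j$ symbols $R$ in the free RB-algebra of zero weight and rank $n$. Then
$$
f^{-1}(u)-f^{-1}(tu)=x.
$$

{\sc Proof}. Apply Lemmas 5 and 7 starting from the regular datum $(0,\Var\langle X\rangle)$. For $\lambda=0$, choose the complements homogeneous in $R$ and in each generator. If $v$ is the analogous series for $V$, then $u=f(x+v)$. Since $R$ is injective, $tu=f(v)$. \hfill$\square$

\section{PBW theorem for prealgebras}

In this section $\lambda=0$.

{\bf Theorem 3}. Assume $(*)$. The pair $(\RB\Var,\pre\Var)$ is a PBW-pair if and only if (F) holds.

In Lemmas 8 and 9, we suppose that the pair is a PBW-pair, that $A=(C_0)_*$ for a pre-$\Var$-algebra $C_0$, and that $N$ is an $A$-bimodule. The following algebras have this form.

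\noindent--- Algebras with zero products.

\noindent--- Positively graded algebras in characteristic zero. The inverse of the Euler derivation is an RB-operator, and it is an isomorphism $A_*\to A$.

\noindent--- All algebras of a nonsymmetric variety. Put $\omega^{\{1\}}=\omega$ and $\omega^{\{i\}}=0$ for $i>1$. Then $D(C_0)=A\otimes(\Bbbk e_{11}+\Bbbk e_{21})\in\Var$, where $e_{ij}$ are matrix units.

{\bf Lemma 8}. The canonical map $\bar T=T_{\Ab A}(\Ab N)\to\gr T_A(N)$ is bijective.

{\sc Proof}. Extend the operations of $C_0$ to $C=C_0\oplus N$ as follows. On a tuple containing an element of $N$, let $\omega^{\{i\}}$ be the bimodule action if the $i$th argument is the only one from $N$, and zero otherwise. Then $D(C)=D(C_0)\ltimes(N'\oplus N)$, where $D(C_0)$ acts through its quotient $A$. So $C\in\pre\Var$.

The rule $a\mapsto R(a)$, $n\mapsto n$ defines a filtered homomorphism $T_A(N)\to U(C)$ and a homomorphism $\iota\colon\bar T\to U(\Ab C)$. They commute with the canonical maps. As $U(\Ab C)\to\gr U(C)$ is injective, it suffices to show that $\iota$ is injective.

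Let $A^\circ$ be a copy of $\Ab A$. On $B=\bar T\times A^\circ$ put $R(a^\circ)=a$ and $R(\bar T)=0$. By Example 1, this is an RB-algebra. The map $a\mapsto a^\circ$, $n\mapsto n$ is a homomorphism $\Ab C\to B^{(R)}$. The composition of $\iota$ with the induced map $U(\Ab C)\to B$ is the inclusion $\bar T\subseteq B$. \hfill$\square$

Let $L(A,N)$ be the part of $M(A\ltimes N)$ linear in $N$. It is a right $M(A)$-module. Put $\bar L=L(\Ab A,\Ab N)$, and let $M_+$ be the augmentation ideal of $M(\Ab A)$.

{\bf Lemma 9}. If homogeneous elements $y_s\in\bar L$ give a base of $\bar L/\bar LM_+$, then their lifts $\tilde y_s$ form a base of $L(A,N)$ over $M(A)$.

{\sc Proof}. Let $N_2$ be another bimodule. By \eqref{linear}, the part of $T_A(N\oplus N_2)$ linear in both $N$ and $N_2$ is $L(A,N)\otimes_{M(A)}N_2$. The corresponding part for zero operations is $\bar L\otimes_{M(\Ab A)}\Ab N_2=\bigoplus y_s\otimes N_2$. By Lemma 8 and (B),
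$$
L(A,N)\otimes_{M(A)}N_2=\bigoplus\tilde y_s\otimes N_2.
$$
Now take $N_2=M(A)$. \hfill$\square$

{\sc Proof of Theorem 3}. Sufficiency is Theorem 2b). Suppose that the pair is a PBW-pair.

{\it Step 1}: (I) holds. By Lemma 2 and the list above, it suffices to show that $\pi_A$ is injective for $A=(C_0)_*$. Take $N=C_0$, so that $A\ltimes N=D(C_0)$. The map $a\mapsto a'+a$ is a homomorphism $A\to D(C_0)$. The $N$-linear part of the induced map of envelopes is a filtered map $M(A)\to L=L(A,N)$. The same construction for $\Ab C_0$ is the derivative $\partial\colon M(\Ab A)\to\bar L$. These two maps commute with the canonical epimorphisms.

Let $f\neq0$ be a homogeneous element of $\ker\pi_A$ of the least degree $n$. Clearly $n\ge1$. Write $\partial f=\sum y_sf_s$, where $f_s\in M(\Ab A)$ has degree $n-\deg y_s<n$. The image of $\partial f$ in $\gr L$ is zero, and $\bar L\to\gr L$ is surjective. Therefore
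$$
\sum\tilde y_s\tilde f_s\in L_{\le n-1}=\sum\tilde y_sM(A)_{\le n-1-\deg y_s}.
$$
By Lemma 9, we may compare coefficients, which gives $\pi_A(f_s)=0$ for all $s$. By minimality of $n$, all $f_s$ vanish. So $\partial f=0$, contrary to Lemma 1b).

{\it Step 2}: (F) holds for algebras with zero products. Let $A=H\oplus W$ be such an algebra. Let $Q_m$ be the part of $M(\Ab(H\oplus W_1\oplus\ldots\oplus W_m))$ linear in each copy $W_i$ of $W$, so that $Q_0=M(H)$. Apply Lemma 9 to the algebra $\Ab(H\oplus W_1\oplus\ldots\oplus W_{m-1})$ and the trivial bimodule $W_m$, choosing the $y_s$ multihomogeneous. It shows that the right $M(H)$-module $Q_m$ is a direct sum of copies of the modules $Q_j$, $j<m$. By induction, all $Q_m$ are free.

By Lemma 1a), the component of $M(A)$ of degree $m$ in $W$ is a direct summand of $Q_m$ as a right $M(H)$-module. So $M(A)$ is graded and projective, hence free.

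{\it Step 3}. For arbitrary $H\subseteq A$, use the filtration $A_{\le0}=0$, $A_{\le1}=A$. By Steps 1 and 2, Lemma 3 applies and gives (F). \hfill$\square$

The negative result of \cite{GubAs} for $\As$ is a special case of the following.

{\bf Corollary 2}. Let $\Var$ be a nonsymmetric variety with binary operations over any field. Suppose that it has a nontrivial identity, but none of degree 2. Then $(\RB\Var,\pre\Var)$ is not a PBW-pair.

{\sc Proof}. Let $f(x_1,\ldots,x_n)$ be a nontrivial identity of the least degree, with the variables in this order. Let $A=\Var\langle x_2,\ldots,x_{n-1}\rangle$, and let $N$ be the free $A$-bimodule on $x_1,x_n$. Each monomial of $f$ has the form $\omega(u,v)$, where $u$ contains $x_1$ and $v$ contains $x_n$. By minimality of $n$, distinct such monomials $u,v$ are linearly independent in $N$. So $f$ gives a nonzero element of $\bigoplus_\omega N\otimes N\subseteq T_{\Ab A}(\Ab N)$ that vanishes in $\gr T_A(N)$. By Lemma 8, the pair is not a PBW-pair. \hfill$\square$

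\section{PBW theorem for postalgebras}

{\bf Theorem 4}. Assume $(*)$. For $\lambda\neq0$, the pair $(\RB_\lambda\Var,\post\Var)$ is a PBW-pair if and only if (I) holds.

{\sc Proof}. Sufficiency is Theorem 2b). Suppose that (I) fails. By Lemma 2, for some $A\in\Var$ there is a nonzero homogeneous element $f=f(x)\in\ker\pi_A$.

Let $C$ be the postalgebra obtained from $A\times\Ab(\Bbbk z)$ with the zero RB-operator of weight 1. Then $A\to U(C)$ is a homomorphism of $\Var$-algebras. Substituting $R^2(z)$ for $x$, we see that $f(R^2(z))$ lies in the kernel of $U(\Ab C)\to\gr U(C)$.

To see that this element is nonzero, consider
$$
B=B_0\times\Ab(\Bbbk z\oplus\Bbbk z_1),\qquad B_0=\Ab A\ltimes M(\Ab A),
$$
with $R(z)=z_1$, $R(z_1)=x$, $R(B_0)=0$, where $x$ is the unit of $M(\Ab A)$. By Example 1, $B$ is an RB-algebra. The inclusion of $A\oplus\Bbbk z$ is a homomorphism $\Ab C\to B^{(R)}$. The induced map $U(\Ab C)\to B$ sends $f(R^2(z))$ to $f\neq0$. \hfill$\square$

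{\bf Corollary 3}. Under $(*)$, if $(\RB\Var,\pre\Var)$ is a PBW-pair, then so is $(\RB_\lambda\Var,\post\Var)$.

{\bf Corollary 4}. In characteristic zero, the answer to Problem 2 is as follows.
\begin{center}
\begin{tabular}{l|c|c}
$\Var$ & $\lambda=0$ & $\lambda\neq0$\\ \hline
Lie, pre-Lie, all nonassociative algebras & yes & yes\\
associative, commutative associative, Zinbiel & no & yes\\
Poisson, Leibniz, Perm, Jordan, alternative & no & no
\end{tabular}
\end{center}
The entries for $\As$, $\Com$, and $\Lie$ are due to V. Gubarev \cite{GubAs,GubCom,GubLie}.

{\sc Proof}. By \cite{Khor}, the functor $M$ has the PBW property, that is, condition a) of Lemma 2 holds, for $\Lie$, $\As$, $\Com$, pre-Lie and Zinbiel algebras. It does not for Poisson, Leibniz, and Perm algebras.

{\it First row}. For $\Lie$, (F) follows from the classical PBW theorem. For all algebras, $M(A)$ is the tensor algebra of $A\oplus A$, and (F) is clear.

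For left-symmetric algebras, Lemma 3 allows us to assume that $A=H\oplus W$ has zero product. Then $M(A)$ is generated by the left and right multiplications $\ell_a,\rho_a$, subject to $[\ell_a,\ell_b]=0$ and $[\ell_a,\rho_b]=-\rho_b\rho_a$. The derivations $\rho_b\mapsto-\rho_b\rho_a$ of the tensor algebra $\mathcal T(\rho_A)$ commute. So, with $\mathcal S$ denoting the symmetric algebra,
$$
M(A)=\mathcal S(\ell_W)\otimes\mathcal T(\rho_A)\otimes\mathcal S(\ell_H).
$$
This is a free right module over $M(H)=\mathcal T(\rho_H)\otimes\mathcal S(\ell_H)$.

{\it Second row}. The dimension of $M(\Ab\Bbbk^n)$ is $n+1$ for $\Com$, and $(n+1)^2$ for associative and Zinbiel algebras. Its value at $n=1$ does not divide its value at $n=2$, so (F) fails.

{\it Third row}. For Jordan and alternative algebras, take $A=t\Bbbk[t]/(t^4)$ and let $H$ be spanned by $a=t^2$ and $b=t^3$. In a Jordan algebra, multiplications by powers of one element commute, so $[\rho_a,\rho_b]=0$ in $M(A)$. This commutator is nonzero in $M(H)$, whose defining relations are cubic.

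In the alternative case, $\rho_b\rho_a=\rho_{t^5}=0$ in $M(A)$ by Artin's theorem. In Zorn's vector-matrix algebra, with the standard off-diagonal base $u_i,v_i$, the elements $u_1,v_2$ span a subalgebra with zero product, and $(u_2u_1)v_2=\pm u_1$. Hence $\rho_b\rho_a\neq0$ in $M(H)$. So (I) fails in both cases. \hfill$\square$

{\bf Example 3}. In characteristic zero, the variety defined by $x(x^2)^2=(x^2)^2x$ is Schreier, but its multiplicative envelope does not have the PBW property \cite{DZ}. So a Schreier variety may fail to give a PBW-pair in either weight.

\section{Positive characteristic}

{\bf Theorem 5}. Over any field of characteristic $p>0$ there is a multilinear variety that satisfies (F), and hence (I), but for which neither $(\RB\Var,\pre\Var)$ nor $(\RB_\lambda\Var,\post\Var)$ is a PBW-pair.

{\sc Proof}. Put $n=3p$. Take two binary operations $xy$ and $x\circ y$, a symmetric $p$-ary operation $\mu$, and three $(n-1)$-ary operations $\beta_i$, $i\in\mathbb Z/3$. Define $\Var$ by the symmetry of $\mu$ and the identity
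\begin{equation}\label{exotic}
\sum_{i=1}^n\beta_i(z_{i+1},\ldots,z_{i+n-1})\circ z_i=\mu\big((z_1z_2)z_3,\ldots,(z_{n-2}z_{n-1})z_n\big),
\end{equation}
where the indices of the variables are taken modulo $n$. Both sides are invariant under the shift of these indices by 3.

We check (F) by a Gr\"obner---Shirshov argument of the kind used in \cite{DZ}. Given $H\subseteq A$, extend a base of $H$ to a base of $A$. The algebra $M(A)$ is generated by the operators $\omega(b_1,\ldots,x,\ldots,b_k)$ with basic entries, taken up to order for $\mu$. The weight of such a generator is the number of its basic entries. Call it an $H$-letter if all of them lie in $H$.

The defining relations of $M(A)$ come from \eqref{exotic} by putting $z_j=x$ for one $j\in\{1,2,3\}$, and basic elements for the other variables. In such a relation, each summand with $i\neq j$ on the left is a word of weight $n-1$. It consists of the letter $x\circ z_i$ followed by a $\beta$-letter. This word determines $i$, $j$, and all basic entries, so it occurs in only one relation, and only once. All other terms have weight at most $p+1<n-1$.

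Well-order the generators with the $H$-letters first. Compare words by weight and then lexicographically from the right. The leading words of the relations are distinct and have no overlaps. By the diamond lemma \cite{Bergman}, the reduced words form a base of $M(A)$, and likewise for $M(H)$.

If some basic entry of a relation is not in $H$, then the $\beta$-letter of its leading word is not an $H$-letter. Thus a leading word that ends in an $H$-letter is a leading word for $M(H)$. Consequently, the reduced words that do not end in an $H$-letter form a base of $M(A)$ as a right $M(H)$-module. This proves (F).

Now put $z_{i+3}=z_i$ for all $i$ in \eqref{exotic}. The left side becomes a multiple of $p$. So $\Var$ satisfies
\begin{equation}\label{frob}
\mu((z_1z_2)z_3,\ldots,(z_1z_2)z_3)=0.
\end{equation}
Let $C$ have the base $a,b,c,z$ and the only nonzero product $\omega^{\{2\}}(a,b)=c$, where $\omega(x,y)=xy$. In $D(C)$, the operation $\mu$ and all compositions of two operations vanish. So $C$ is a pre- or post-$\Var$-algebra, according to the weight. In $U(C)$ we have $c=R(a)b$. By \eqref{frob}, the element
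$$
q=\mu(cR^2(z),\ldots,cR^2(z))\in U(\Ab C)
$$
lies in the kernel of the canonical map to $\gr U(C)$.

Let $B$ have the base $c,z,z_1,z_2,y,w$, with the only nonzero products $cz_2=y$ and $\mu(y,\ldots,y)=w$. Both sides of \eqref{exotic} vanish on $B$, so $B\in\Var$. Put $R(z)=z_1$, $R(z_1)=z_2$, and $R=0$ on the other basic elements. By Example 1, $R$ is an RB-operator of every weight. The map that kills $a,b$ and fixes $c,z$ is a homomorphism $\Ab C\to B^{(R)}$. The induced map sends $q$ to $w$, so $q\neq0$. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{Aguiar}
M. Aguiar, Pre-Poisson algebras, Lett. Math. Phys. 54 (2000), 263--277.

\bibitem{BBGN}
C. Bai, O. Bellier, L. Guo, X. Ni, Splitting of operations, Manin products, and Rota---Baxter operators, Int. Math. Res. Not. (2013), no.~3, 485--524.

\bibitem{Baxter}
G. Baxter, An analytic problem whose solution follows from a simple algebraic identity, Pacific J. Math. 10 (1960), 731--742.

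\bibitem{Bergman}
G.M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

\bibitem{DT}
V. Dotsenko, P. Tamaroff, Endofunctors and Poincar\'e---Birkhoff---Witt theorems, arXiv:1804.06485.

\bibitem{DU}
V. Dotsenko, U. Umirbaev, An effective criterion for Nielsen---Schreier varieties, arXiv:2205.05364.

\bibitem{DZ}
V. Dotsenko, B. Zhakhayev, A Nielsen---Schreier variety of algebras without the PBW property, arXiv:2606.00833.

\bibitem{Fard}
K. Ebrahimi-Fard, Loday-type algebras and the Rota---Baxter relation, Lett. Math. Phys. 61 (2002), 139--147.

\bibitem{FardGuo}
K. Ebrahimi-Fard, L. Guo, Rota---Baxter algebras and dendriform algebras, J. Pure Appl. Algebra 212 (2008), 320--339.

\bibitem{GubAs}
V. Gubarev, Universal enveloping associative Rota---Baxter algebras of preassociative and postassociative algebra, J. Algebra 516 (2018), 298--328; arXiv:1708.00168.

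\bibitem{GubCom}
V. Gubarev, Universal enveloping commutative Rota---Baxter algebras of pre- and post-commutative algebras, Axioms 6 (2017), no.~4, 33.

\bibitem{GubLie}
V. Gubarev, Universal enveloping Lie Rota---Baxter algebras of pre-Lie and post-Lie algebras, Algebra and Logic 58 (2019), 1--14.

\bibitem{GubPois}
V. Gubarev, Free Poisson Rota---Baxter algebra, arXiv:2604.20412.

\bibitem{GK13}
V. Gubarev, P. Kolesnikov, Embedding of dendriform algebras into Rota---Baxter algebras, Cent. Eur. J. Math. 11 (2013), 226--245.

\bibitem{GK14}
V. Gubarev, P. Kolesnikov, Operads of decorated trees and their duals, arXiv:1401.3534.

\bibitem{GK17}
V. Gubarev, P. Kolesnikov, Gr\"obner---Shirshov basis of the universal enveloping Rota---Baxter algebra of a Lie algebra, J. Lie Theory 27 (2017), 887--905.

\bibitem{Guo}
L. Guo, An Introduction to Rota---Baxter Algebra, International Press, 2012.

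\bibitem{Khor}
A. Khoroshkin, PBW property for associative universal enveloping algebras over an operad, arXiv:1807.05873.

\bibitem{PBW}
A.A. Mikhalev, I.P. Shestakov, PBW-pairs of varieties of linear algebras, Comm. Algebra 42 (2014), 667--687.

\bibitem{Umirbaev}
U.U. Umirbaev, On Schreier varieties of algebras, Algebra and Logic 33 (1994), 180--193.

\end{thebibliography}

\end{document}
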